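\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\DeclareMathOperator\Ai{Ai}
\DeclareMathOperator\re{Re}
\newcommand{\Lap}{\mathcal{L}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bigO}{\mathcal{O}}

\numberwithin{equation}{section}

\begin{document}

\title{Location of Poles for the Hastings--McLeod Solution\\ via Positive Laplace Densities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Huang, Xu and Zhang that the Hastings--McLeod solution of the second Painlev\'e equation has no poles with $\arg x\in[-\frac{\pi}{3},\frac{\pi}{3}]\cup[\frac{2\pi}{3},\frac{4\pi}{3}]$. Each sector is mapped onto a half-plane. There the normalized solution, or its logarithmic derivative, is shown to be the Laplace transform of a nonnegative function, so its values on the real axis control it everywhere. The proof uses no approximate solutions and no numerical computation. It also shows that the second sector contains no zeros.
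\end{abstract}

\section{Introduction}

Every solution of the second Painlev\'e equation
\begin{equation}\label{eq:p2a}
\textrm{PII}\qquad y''=2y^3+xy+\alpha
\end{equation}
extends to a meromorphic function on $\mathbb{C}$; see \cite[Chapter 32]{DLMF} and \cite{book}. Since the work of Boutroux \cite{Boutroux}, the distant poles have been described in terms of the six sectors
\[
\Xi_k=\left\{x ~\Big|~ \frac{k\pi}{3}<\arg x<\frac{(k+1)\pi}{3}\right\},\qquad k=0,\dots,5.
\]
A generic solution has infinitely many poles in each of them, while the so-called truncated solutions have no distant poles in some. The first Painlev\'e equation behaves similarly, with five sectors.

Asymptotic methods do not locate the poles of moderate size. On numerical evidence, Novokshenov \cite{Novo} proposed the following.

\begin{conj}\label{conj}
A $2$- or $3$-truncated solution without poles of large modulus in $\Xi_k$ has no poles in $\Xi_k$ at all.
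\end{conj}

For the tritronqu\'ee solution of the first equation this is Dubrovin's conjecture, which Costin, Huang and Tanveer \cite{CHT} proved by constructing explicit approximate solutions with rigorous error bounds. Huang, Xu and Zhang \cite{HXZ} developed that method to settle the case of the Hastings--McLeod solution of PII, the transcendent that underlies the Tracy--Widom distribution \cite{TW}. The purpose of this paper is to derive their theorem from a positivity property that can be checked by hand.

\section{Statement of results}

The Hastings--McLeod solution $y_{HM}$ is the unique solution of
\begin{equation}\label{eq:p2}
y''=2y^3+xy
\end{equation}
such that $y(x)\sim\Ai(x)$ as $x\to+\infty$. Hastings and McLeod \cite{HM} proved that it is finite and positive on the whole real line, and that $y_{HM}(x)\sim\sqrt{-x/2}$ as $x\to-\infty$.

\begin{thm}\label{main}
The function $y_{HM}$ has no poles in the region $\arg x\in[-\frac{\pi}{3},\frac{\pi}{3}]\cup[\frac{2\pi}{3},\frac{4\pi}{3}]$. Moreover, it has no zeros in the sector $\arg x\in[\frac{2\pi}{3},\frac{4\pi}{3}]$.
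\end{thm}

The first assertion is the main theorem of \cite{HXZ}. For sufficiently large $|x|$ it goes back to the Riemann--Hilbert analysis of Its and Kapaev \cite{IK,Kap}; see also \cite[Chapter 11]{book}. Bertola \cite{bert} obtained the whole right sector from a Fredholm determinant representation and a bound on an operator norm. The left sector is covered in \cite{HXZ} by approximate solutions on four domains, two of which are polynomials fitted to numerical data.

Our proof treats both sectors through a single equation and uses no result of \cite{bert} or \cite{HXZ}. Beyond the facts just recalled, it needs one asymptotic formula for $y_{HM}$ at infinity, which is also an input in \cite{HXZ}.

\section{Strategy of proof}\label{sec:strategy}

To the right and the left sector we attach, respectively, the meromorphic functions
\[
u_0(z)=y_{HM}(z),\qquad u_1(z)=\frac{d}{dz}\log y_{HM}(-z).
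\]
Both are real and analytic on $\mathbb{R}$. The poles of $u_1$ are the zeros and poles of $y_{HM}(-z)$. Thus Theorem \ref{main} says exactly that $u_0$ and $u_1$ have no poles in $|\arg z|\leq\pi/3$.

By \eqref{eq:p2} we have $u_1'+u_1^2+z=2y_{HM}(-z)^2$. Differentiation gives $u_1''+2u_1u_1'+1=2u_1(u_1'+u_1^2+z)$, and hence
\[
u_j''=2u_j^3+(1+j)zu_j-j,\qquad j=0,1.
\]
Up to scaling, the passage to $u_1$ is Gambier's classical transformation between the cases $\alpha=0$ and $\alpha=\pm\frac12$ of \eqref{eq:p2a}; see \cite[\S 32.7]{DLMF}. In the Boutroux variables
\begin{equation}\label{eq:change}
t=\frac23\sqrt{1+j}\;z^{3/2},\qquad u_j(z)=\frac13\sqrt{(1+j)z}\;h_j(t),
\end{equation}
the sector $|\arg z|\leq\pi/3$ becomes the half-plane $\re t\geq0$, and the equation becomes
\begin{equation}\label{eq:h}
h_j''+\frac{h_j'}{t}-h_j-\frac{h_j}{9t^2}=\frac29h_j^3-\frac{j}{t}.
\end{equation}
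Each $h_j$ is meromorphic in $|\arg t|<\pi$, is real and analytic on $(0,\infty)$, and satisfies
\begin{equation}\label{eq:origin}
h_j(t)=\bigO(t^{-1/3}),\qquad t\downarrow0.
\end{equation}
Write $\Lap H(t)=\int_0^\infty e^{-pt}H(p)\,dp$. We shall deduce Theorem \ref{main} from the following representation.

\begin{thm}\label{laplace}
For $j=0,1$ there is a locally integrable function $H_j\geq0$ on $[0,\infty)$ such that $h_j(t)=\Lap H_j(t)$ for all $t$ with $\re t>0$.
\end{thm}

Here is the asymptotic formula that we need; see \cite[Theorem 11.7]{book}. In this form it follows from \cite[Theorems 4.1 and 4.2]{Kap} with $\alpha=0$ and the Stokes multipliers $s_1=-i$, $s_2=0$ of $y_{HM}$.

\begin{prop}\label{prop:asy}
As $x\to\infty$, uniformly for $\arg x\in[\frac{2\pi}{3},\pi]$,
\[
y_{HM}(x)=\sqrt{-x/2}+\frac{i\,2^{-7/4}}{\sqrt\pi}\,(-x)^{-1/4}e^{-\frac{2\sqrt2}{3}(-x)^{3/2}}+\bigO(|x|^{-2/5}),
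\]
where the powers of $-x$ take their principal values.
\end{prop}

What matters about the constant in the second term is that it is purely imaginary. No explicit bound for the error is needed. We also use two textbook facts on Laplace transforms.
\begin{itemize}
\item \emph{The Paley--Wiener theorem} \cite[Theorem 19.2]{Rudin}, in the following special case. If $g$ is analytic and $\bigO(|t|^{-\gamma})$ in $\re t>R$, where $R>0$ and $\gamma>\frac12$, then $g=\Lap G$ there, with $e^{-Rp}G\in L^2(0,\infty)$.
\item \emph{Landau's theorem} \cite[Chapter II, Theorem 5b]{Widder}. If $H\geq0$ and $\Lap H$ has a finite abscissa of convergence $\sigma_c$, then $\Lap H$ has no analytic continuation to the point $t=\sigma_c$.
\end{itemize}
Converting an equation such as \eqref{eq:h} into a convolution equation is standard in the theory of Borel summation; see Costin \cite{Costin}, and \cite{CD} for the resurgent expansions of $y_{HM}$. This yields a representation for large $\re t$. The additional observation made here is that the density has a sign, so that Landau's theorem extends the representation to $\re t>0$.

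In Section \ref{sec:far} we define $H_j$ and derive its equation, which is singular at $p=1$. We prove positivity for $p<1$ in Section \ref{sec:below} and for $p>1$ in Section \ref{sec:above}. The two theorems follow in Section \ref{sec:proofs}.

\section{Analysis of $h_j$ for large $\re t$}\label{sec:far}

Let $(f*g)(p)=\int_0^pf(p-q)g(q)\,dq$, and put
\[
\F[H](p)=\frac19\int_0^p(p+8q)H(q)\,dq+\frac29(H*H*H)(p).
\]
The symbol $s_+^{-1/2}$ stands for $s^{-1/2}$ if $s>0$ and for $0$ otherwise.

\begin{prop}\label{prop:far}
For large $\re t$ we have $h_j=\Lap H_j$, with absolute convergence, where
\begin{equation}\label{eq:shape}
H_0(p)=b_0(p-1)_+^{-1/2}+G_0(p),\qquad H_1(p)=b_1(1-p)_+^{-1/2}+G_1(p).
\end{equation}
Here $b_j>0$, the functions $G_j$ are real and square integrable on bounded intervals, and $G_0=0$ on $(0,1)$. Moreover,
\begin{equation}\label{eq:conv}
(p^2-1)H_j(p)=\F[H_j](p)-j\qquad\text{for almost every }p>0.
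\end{equation}
\end{prop}

\begin{proof}
\emph{The case $j=0$.} The substitution $h_0=t^{-1/2}e^{-t}v$ turns \eqref{eq:h} into
\[
v''-2v'=Q(t,v):=-\frac{5v}{36t^2}+\frac{2e^{-2t}v^3}{9t},
\]
and turns the condition $y\sim\Ai$ into $v(+\infty)=a:=\sqrt{3/(2\pi)}$. Consider the map
\[
v(t)\mapsto a+\frac12\int_0^\infty(1-e^{-2s})\,Q\bigl(t+s,v(t+s)\bigr)\,ds
\]
on analytic functions in $\re t>R$ with $|v-a|\leq1$. For such $v$, the integrals of $|Q|$ and $|\partial_vQ|$ along $t+[0,\infty)$ are $\bigO(1/|t|)$. So for large $R$ the map is a contraction in the supremum norm, and its fixed point is $a+\bigO(1/|t|)$. The fixed point solves the differential equation, so by uniqueness it corresponds to $y_{HM}$. Hence
\[
e^th_0(t)=at^{-1/2}+\bigO(|t|^{-3/2}),\qquad\re t>R.
\]
Apply the Paley--Wiener theorem to the error term, use $t^{-1/2}=\Lap[(\pi p)^{-1/2}]$, and shift $p$ by $1$. This gives \eqref{eq:shape} with $b_0=a/\sqrt\pi$.

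\emph{The case $j=1$.} Write $y_{HM}(-z)=\sqrt{z/2}\;Y(t)$, so that $h_1=1/t+3Y'/Y$. Proposition \ref{prop:asy} reads
\[
Y(t)=1+\frac{i}{\sqrt{6\pi}}\,t^{-1/2}e^{-t}+\bigO(|t|^{-3/5}),\qquad-\frac\pi2\leq\arg t\leq0.
\]
In the same quadrant,
\[
E(t):=\int_0^1\frac{e^{-pt}}{\sqrt{1-p}}\,dp=-i\sqrt\pi\,t^{-1/2}e^{-t}+\bigO(|t|^{-1}),
\]
as one sees by deforming $[0,1]$ into the two rays issuing from $0$ and $1$ in the direction $e^{i\pi/4}$. Therefore
\begin{equation}\label{eq:Y}
Y(t)=1-bE(t)+\bigO(|t|^{-3/5}),\qquad b=\frac1{\pi\sqrt6}.
\end{equation}
Since $b$ is real, and $Y$ and $E$ are real on $(0,\infty)$, complex conjugation extends \eqref{eq:Y} to all large $t$ with $\re t\geq0$. By Cauchy's estimate on discs of radius $1$, we may differentiate \eqref{eq:Y} with the same error in a half-plane $\re t>R$. There $E=\bigO(|t|^{-1/2})$, and an integration by parts gives
\[
E'+E=\int_0^1e^{-pt}\sqrt{1-p}\,dp=\bigO(|t|^{-1}).
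\]
Thus, for $R$ large, $h_1$ is analytic in $\re t>R$ and $h_1=3bE+\bigO(|t|^{-3/5})$. The Paley--Wiener theorem gives \eqref{eq:shape} with $b_1=3b$.

In both cases $H_j$ is real, because $h_j$ is real on $(0,\infty)$. Finally, $h_j''$, $h_j'/t$, $h_j/t^2$, $h_j^3$ and $1/t$ are the Laplace transforms of
\[
p^2H_j,\quad-\int_0^pqH_j(q)\,dq,\quad\int_0^p(p-q)H_j(q)\,dq,\quad H_j*H_j*H_j\quad\text{and}\quad1,
\]
respectively. Since $\Lap$ is injective, \eqref{eq:h} implies \eqref{eq:conv}.
\end{proof}

\section{Analysis of $H_j$ for $0\leq p<1$}\label{sec:below}

The density $H_0$ vanishes on this interval. In this section we therefore write $H=H_1$ and $W=H*H$.

\begin{prop}\label{prop:below}
After modification on a null set, $H$ is continuous and increasing on $[0,1)$, and there
\begin{equation}\label{eq:bounds}
1\leq H(p)\leq(1-p^2)^{-1/2},\qquad0\leq W(p)\leq\pi p.
\end{equation}
\end{prop}

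\begin{proof}
By \eqref{eq:shape}, $H$ is square integrable on compact subsets of $[0,1)$, so $W$ is continuous on $[0,1)$. Equation \eqref{eq:conv} takes the form
\begin{equation}\label{eq:volterra}
(1-p^2)H(p)=1-\frac19\int_0^p\bigl(p+8q+2W(p-q)\bigr)H(q)\,dq.
\end{equation}
Hence we may take $H$ continuous on $[0,1)$, with $H(0)=1$. Differentiation gives
\begin{equation}\label{eq:deriv}
(1-p^2)H'=pH-\frac19\int_0^pH-\frac29\,(W+W*H').
\end{equation}
To justify this step, keep $W$ fixed and replace $H'$ and $H$ in \eqref{eq:deriv} by $D$ and $1+\int_0^pD$. The result is a linear Volterra equation with continuous data, so it has a continuous solution $D$ on $[0,1)$. Then $1+\int_0^pD$ solves the linear Volterra equation \eqref{eq:volterra}, and so it equals $H$. In particular, $H\in C^1[0,1)$.

Since $W(p)\sim p$ as $p\downarrow0$, equation \eqref{eq:deriv} gives $H'(p)\sim\frac23p$. Let $p<1$ be any point such that $H'>0$ on $(0,p)$. For $0\leq q\leq p$ we then have $H(q)\geq1$, and $(1-q^2)H'(q)\leq qH(q)$ by \eqref{eq:deriv}. Integration yields $H(q)\leq(1-q^2)^{-1/2}$. In particular $H(qs)\leq(1-s)^{-1/2}$ for $0<s<1$, so
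\[
W(q)=q\int_0^1H(qs)H\bigl(q(1-s)\bigr)\,ds\leq q\int_0^1\frac{ds}{\sqrt{s(1-s)}}=\pi q.
\]
The same formula shows that $W$ increases on $[0,p]$. Consequently
\[
(W+W*H')(p)\leq W(p)\Bigl(1+\int_0^pH'\Bigr)\leq\pi pH(p).
\]
As $\int_0^pH\leq pH(p)$, we conclude from \eqref{eq:deriv} that
\[
(1-p^2)H'(p)\geq\frac{8-2\pi}{9}\,pH(p)>0.
\]
So $H'$ has no first zero in $(0,1)$, and the bounds above hold on all of $[0,1)$.
\end{proof}

\section{Analysis of $H_j$ for $p>1$}\label{sec:above}

For $p>1$ the factor $p^2-1$ in \eqref{eq:conv} is positive, and $\F$ is monotone on nonnegative functions. The only term of the wrong sign is $-j$. We first show that the part of $H_1$ on $[0,1)$ already outweighs it.

\begin{lem}\label{lem:source}
Let $K=H_1$ on $[0,1)$ and $K=0$ elsewhere. Then $\F[K](p)\geq1$ for all $p\geq1$.
\end{lem}

\begin{proof}
Put $N=K*K*K$ and $m=\int_0^1K\geq1$. Let $\Delta$ be the triangle $q_1+q_2+q_3=1$, $q_i>0$, with the measure $dq_1\,dq_2$. Then $N(p)=p^2\int_\Delta\prod_iK(pq_i)$, so $N(p)\to N(1)$ as $p\uparrow1$ by monotone convergence. Letting $p\uparrow1$ in \eqref{eq:volterra} and using \eqref{eq:bounds}, we obtain $\F[K](1)=1$. Hence, for $s\geq0$,
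\[
\F[K](1+3s)=1+\frac{ms}{3}+\frac29\bigl(N(1+3s)-N(1)\bigr),
\]
and it remains to prove that
\begin{equation}\label{eq:loss}
N(1)-N(1+3s)\leq\frac32ms.
\end{equation}

The inequality $\prod_iK(q_i)\leq\frac13\sum_iK(q_i)^3$ and \eqref{eq:bounds} give
\[
N(1)\leq\int_0^1(1-q)K(q)^3\,dq\leq\int_0^1\frac{K(q)}{1+q}\,dq\leq\int_0^1\Bigl(1-\frac q2\Bigr)K(q)\,dq\leq\frac34m,
\]
where the last step holds because $K$ increases on $[0,1)$. This proves \eqref{eq:loss} for $s\geq\frac12$.

Now let $s<\frac12$. Translating each variable by $s$ shows that $N(1+3s)\geq\int_\Delta\prod_iK(q_i+s)$. Since $K(q+s)\geq K(q)$ for $q<1-s$, a loss can occur only in the three corners $q_i\geq1-s$ of $\Delta$. Thus
\[
N(1)-N(1+3s)\leq3\int_0^sK(1-r)\,(K*K)(r)\,dr.
\]
For $0\leq q\leq r<1$ we have $(1-q^2)(1-(r-q)^2)\geq1-r^2$, so \eqref{eq:bounds} gives $(K*K)(r)\leq r(1-r^2)^{-1/2}$. Therefore
\[
K(1-r)\,(K*K)(r)\leq\sqrt{\frac{r}{(2-r)(1-r^2)}}\leq\sqrt r,\qquad0<r\leq\frac12.
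\]
The left side of \eqref{eq:loss} is then at most $2s^{3/2}\leq\sqrt2\,s\leq\frac32ms$.
\end{proof}

\begin{prop}\label{prop:above}
For $j=0,1$ we have $H_j\geq0$ almost everywhere on $(0,\infty)$.
\end{prop}

\begin{proof}
Split $H=H_j$ into its positive and negative parts, $H=H^+-H^-$, and put $W=H*H$. On $(0,1)$ we know that $H\geq0$ and $W(p)\leq\pi p$, and on $(1,\infty)$ that $\F[H^+]\geq j$. For $j=0$ these facts are trivial. For $j=1$ they follow from Proposition \ref{prop:below} and from Lemma \ref{lem:source}, since $H^+\geq K$. Also $H^-\leq|G_j|$ by \eqref{eq:shape}, so $H^-$ is locally square integrable.

Suppose that $H\geq0$ almost everywhere on $(0,n)$ for some integer $n\geq1$, and put $V(p)=\int_n^pH^-$ for $n<p<n+1$. In the identity
\[
H*H*H=H^+*H^+*H^+-H^-*(H*H+H*H^++H^+*H^+),
\]
taken at such a $p$, the bracket is evaluated only on $(0,1)$, where it equals $3W$. So \eqref{eq:conv} gives, almost everywhere on $(n,n+1)$,
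\begin{align*}
(p^2-1)H(p)&=\F[H^+](p)-j-\frac19\int_n^p\bigl(p+8q+6W(p-q)\bigr)H^-(q)\,dq\\
&\geq-\bigl(p+3(p-1)\bigr)V(p).
\end{align*}
It follows that
\[
V'=H^-\leq\Bigl(\frac{p}{p^2-1}+\frac{3}{p+1}\Bigr)V.
\]
Thus the nonnegative function $(p^2-1)^{-1/2}(p+1)^{-3}V(p)$ is nonincreasing on $(n,n+1)$. It tends to $0$ as $p\downarrow n$, even when $n=1$, because the Cauchy--Schwarz inequality gives
\[
V(p)\leq(p-1)^{1/2}\,\|H^-\|_{L^2(n,p)}.
\]
Hence $V=0$ on $(n,n+1)$, and induction on $n$ completes the proof.
\end{proof}

\section{Proofs of Theorems \ref{laplace} and \ref{main}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{laplace}]
By Propositions \ref{prop:far} and \ref{prop:above}, we have $h_j=\Lap H_j$ for large $\re t$, with $H_j\geq0$. Let $\sigma_c$ be the abscissa of convergence. By the identity theorem, $h_j=\Lap H_j$ in $\re t>\max(\sigma_c,0)$. Since $h_j$ is analytic at every point of $(0,\infty)$, Landau's theorem forces $\sigma_c\leq0$.
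\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{laplace}, $h_j$ is analytic in $\re t>0$ and satisfies
\begin{equation}\label{eq:major}
|h_j(\sigma+i\tau)|\leq h_j(\sigma),\qquad\sigma>0,\quad\tau\in\mathbb{R}.
\end{equation}
By \eqref{eq:origin}, the right side is $\bigO(\sigma^{-1/3})$ as $\sigma\downarrow0$. A pole at $i\tau\neq0$ would make the left side grow at least like $\sigma^{-1}$, so there is no such pole. By \eqref{eq:change}, $u_0$ and $u_1$ have no poles with $z\neq0$ and $|\arg z|\leq\pi/3$, and both are analytic at $z=0$. As noted in Section \ref{sec:strategy}, this is the assertion of the theorem.
\end{proof}

\begin{rem}
Theorem \ref{laplace} says that $h_0$ and $h_1$ are completely monotone on $(0,\infty)$. For this solution it explains why the sectors in Conjecture \ref{conj} stay free of poles all the way to the origin: in the variable $t$, each of the two sectors of Theorem \ref{main} is a half-plane in which a Laplace integral converges. Inequality \eqref{eq:major} also bounds $y_{HM}$ inside the right sector, and $y_{HM}'/y_{HM}$ inside the left one, in terms of their values on the real axis.
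\end{rem}

\end{document}
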